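\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\ot{\otimes}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\E{\mathcal{E}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Ker{\mathrm{Ker}}
\def\Id{\mathrm{Id}}
\def\Sh{\mathrm{Sh}}
\def\Tors{\mathrm{Tors}\,}
\def\lDelta{\overleftarrow{\Delta}}
\def\HR{H_{\mathrm{R}}}
\def\HQ{H_{\mathrm{Q}}}
\def\HD{H_{\mathrm{D}}}
\def\CQ{C^{\mathrm{Q}}}
\def\CN{C^{\mathrm{N}}}
\def\pq{\prec_{\mathrm{Q}}}

\title{Degenerate rack cohomology is not degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The rack cohomology of a spindle is the sum of its quandle cohomology and a degenerate part. Covez, Farinati, Lebed and Manchon asked whether these summands determine one another as Zinbiel algebras, or as associative algebras. We answer both questions. Over any commutative ring, the degenerate Zinbiel algebra determines the whole rack cohomology, and hence the quandle cohomology. The cup product alone suffices over fields; over $\ZZ$ it suffices for finite spindles, but not for all quandles. In the other direction, quandle cohomology determines neither the Zinbiel structure of rack cohomology, over any ring, nor its integral cup product. Over a field and in finite type, the missing information is one product of degree $-1$. We use it to present rack cohomology by generators and relations.
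\end{abstract}
\keywords{Rack cohomology, quandle cohomology, degenerate subcomplex, cup product, Zinbiel algebra, multiplier algebra.}
\subjclass[2020]{20N02, 55N35, 17A30, 57K12.}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{spindle} is a set with an idempotent self-distributive operation. The best known spindles are \emph{quandles}, which axiomatize conjugation in groups and colour knot diagrams \cite{J82}. A spindle has a \emph{rack cohomology} $\HR$, due to R.~Fenn, C.~Rourke and B.~Sanderson \cite{FRS95}, and a \emph{quandle cohomology} $\HQ$, due to J.S.~Carter et al. \cite{CJKLS}. R.A.~Litherland and S.~Nelson \cite{LN} found the splitting $\HR=\HQ\oplus\HD$. Later J.~Przytycki and K.~Putyra \cite{PP} justified the name of the \emph{degenerate} part $\HD$, by computing its additive structure from that of $\HQ$.

The \emph{cup product} on $\HR$ was studied by F.~Clauwens \cite{Cl}, and refined to a \emph{Zinbiel product} by S.~Covez \cite{C14}. Using a d.g. bialgebra, S.~Covez, M.~Farinati, V.~Lebed and D.~Manchon proved that $\HQ$ is an associative subalgebra of $\HR$ and that $\HD$ is a Zinbiel ideal, so that $\HQ$ receives a quotient Zinbiel product \cite[Theorem 34]{CFLM}. More recently, T.~Nosaka identified $\HR$ with a shuffle algebra, and its positive part with a free Zinbiel algebra, for finite connected quandles over fields whose positive characteristic does not divide the order of a point stabilizer \cite{No1,No2}. Two problems were left open in \cite[Introduction, Questions 35 and 36]{CFLM}, each in a Zinbiel and an associative version:
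\begin{enumerate}
\item Can the algebra $\HQ$ be recovered from the algebra $\HD$?
\item Can the algebra $\HR$ be recovered from the algebra $\HQ$?
\end{enumerate}

\medskip
In this paper we strengthen the splitting theorem of \cite{CFLM} and settle both problems. The answer to the first one is positive, in a strong form. For arbitrary spindles and arbitrary commutative coefficient rings, \emph{every isomorphism of Zinbiel algebras between degenerate cohomologies extends uniquely to the rack cohomologies} (Theorem~\ref{T:reconstruct}). It therefore induces an isomorphism of quandle cohomologies. The same is true for isomorphisms of associative algebras over any field, and over $\ZZ$ for finite or non-connected spindles. In these cases $\HR$ is simply the algebra of multipliers of $\HD$. Some restriction is needed: the associative statement fails over $\ZZ$ for two infinite connected quandles (Theorem~\ref{T:sharp}).

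The answer to the second problem is negative (Theorem~\ref{T:no}). We give two quandles whose quandle cohomologies are isomorphic Zinbiel algebras over every ring, and whose rack cohomologies are isomorphic Zinbiel algebras over none. For another pair, the integral quandle cohomologies are isomorphic Zinbiel algebras, and the integral rack cohomologies differ already as rings. We also identify what $\HQ$ is missing. It carries a further product $\bullet$, of degree $-1$. Over a field and in finite type, the Zinbiel algebra $\HR^+$ is generated by $\HQ^+$, subject only to the relations
\[f\prec g=f\pq g+\theta\prec(f\bullet g),\]
where $\pq$ is the quotient Zinbiel product and $\theta$ is the constant $1$-cocycle (Theorem~\ref{T:presentation}). The cup product does not see $\bullet$, so in this setting the associative version of the second problem has a positive answer. To sum up:

\begin{center}\small
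\begin{tabular}{l|l|l|l}
 & Zinbiel, any ring & associative, field & associative, $\ZZ$\\ \hline
$\HD$ determines $\HQ$ and $\HR$ & yes & yes & no; yes for finite spindles\\
$\HQ$ determines $\HR$ & no & yes (finite type) & no
\end{tabular}
\end{center}

Our counterexamples come from a criterion for the quandle cohomology of a coset quandle to equal the cohomology of its group (Section~\ref{S:groups}). They are infinite, and we do not know whether finite ones exist for the second problem (Question~\ref{Q:finite}).

\section{Cohomology of spindles}\label{S:setup}

We first recall what we need from \cite{CFLM}, and then introduce the product $\bullet$.

Throughout, $X$ is a non-empty spindle: a set with an operation $(x,y)\mapsto x^y$ such that $x^x=x$ and $(x^y)^z=(x^z)^{(y^z)}$. It is a quandle if all maps $x\mapsto x^y$ are bijective. The \emph{orbits} of $X$ are the classes of the equivalence relation generated by $x\sim x^y$, and $X$ is \emph{connected} if it has one orbit. Cohomology has coefficients in a non-zero commutative ring $k$. Isomorphisms are $k$-linear and graded. The superscript $+$ denotes the part of positive degree.

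The d.g. bialgebra $B$ of $X$ is generated over $\ZZ$ by elements $x$ of degree $0$ and $e_x$ of degree $1$, for $x\in X$, with
\begin{gather*}
xy=yx^y,\qquad e_xy=ye_{x^y},\qquad dx=0,\qquad de_x=1-x,\\
\Delta x=x\ot x,\qquad \Delta e_x=e_x\ot x+1\ot e_x.
\end{gather*}
The rack complex $C$ is the quotient of $B$ by all $xb-b$. It has a basis of \emph{words} $e_{x_1}\cdots e_{x_n}$, and in it $d(e_xb)=-e_xdb$. Put $\lDelta(e_xb)=(e_x\ot x)\Delta b$. On $\Hom(C,k)$, with coboundary $f\mapsto fd$, one has the cup product $fg=(f\ot g)\Delta$ and, for $|f|>0$, the product $f\prec g=(f\ot g)\lDelta$. In particular $f\prec 1=f$. We evaluate $f\ot g$ without a Koszul sign; rescaling $n$-cochains by $(-1)^{n(n-1)/2}$ gives the products of \cite{CFLM}. By \cite[Theorem 28]{CFLM}, the Zinbiel identities
\begin{equation}\label{E:Zinb}
(f\prec g)\prec h=f\prec(gh),\qquad fg=f\prec g+(-1)^{|f||g|}g\prec f
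\end{equation}
hold in $\HR^+$. Thus $\prec$ makes $\HR^+$ a right $\HR$-module. Right multiplication by an element of $X$ acts trivially on $\HR$ \cite[Proposition 15]{CFLM}. The module $\HR^1$ consists of the functions on the set of orbits.

Let $J$ be the ideal of $B$ generated by the elements $e_x^2$. These satisfy
\begin{equation}\label{E:square}
d(e_x^2)=0,\qquad \Delta(e_x^2)=e_x^2\ot x^2+1\ot e_x^2.
\end{equation}
The quandle complex $\CQ$ is the quotient of $C$ by the image of $J$. Its basis consists of the \emph{reduced} words, those with no two equal neighbouring letters. The image of $J$ is complemented by the subcomplex $\CN$ spanned by $1$ and the elements $(e_{x_1}-e_{y_1})\cdots(e_{x_{n-1}}-e_{y_{n-1}})e_{x_n}$, and $\Delta\CN\subseteq C\ot\CN$ \cite[Proposition 30, Lemma 31]{CFLM}. \emph{Quandle cochains} are those vanishing on $J$, and \emph{degenerate cochains} are those vanishing on $\CN$. This gives $\HR=\HQ\oplus\HD$. By \cite[Theorem 34]{CFLM}, $\HQ$ is closed under the cup product, and $\HD$ is an ideal of $(\HR^+,\prec)$. We write $\pq$ for the induced product on $\HQ^+=\HR^+/\HD$.

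Following Clauwens \cite{Cl}, consider the maps $p,s\colon C\to C$ given by
\[p(e_xb)=b,\qquad s(e_xb)=e_x^2b,\qquad p(1)=s(1)=0.\]
They anticommute with $d$, and $ps=\Id$ on $C^+$. Put $Pf=fp$ and $\theta=P1$. Then
\[Pf=\theta\prec f,\qquad (Pf)\prec g=P(fg).\]
The map $P$ is injective on $\HR$. It sends $\HR^+$ into $\HD$, because $p$ kills $\CN$ in degrees $\geqslant2$.

Let $\gamma_n=P^{2n}1$ be the constant cochain of degree $2n$ with value $1$, and let $\gamma=\gamma_1$. For $n\geqslant1$ it lies in $\HD$. Computing in the one-point spindle with \eqref{E:square}, we get
\begin{equation}\label{E:gamma}
\gamma_m\gamma_n=\tbinom{m+n}{m}\gamma_{m+n},\qquad \theta^2=0,\qquad \theta\gamma_n=P\gamma_n,\qquad \gamma_{n+1}=\gamma\prec\gamma_n .
\end{equation}

A word is \emph{late degenerate} if it has equal neighbouring letters after its first letter is removed.

\begin{lem}\label{L:bullet}
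The cochains of positive degree vanishing on late degenerate words form a complex with cohomology $\HQ^+\oplus P(\HQ^+)\subseteq\HR^+$. For $f,g\in\HQ^+$ there is a unique $f\bullet g\in\HQ^{|f|+|g|-1}$ such that
\begin{equation}\label{E:relation}
f\prec g=f\pq g+\theta\prec(f\bullet g).
\end{equation}
On cocycles it is given by $(f\bullet g)(e_xb)=(f\ot g)\big((e_x\ot e_x)\Delta b\big)$.
\end{lem}

\begin{proof}
If $h$ vanishes on late degenerate words, then $hs$ and $h-P(hs)$ are quandle cochains. Conversely, $q$ and $Pq$ vanish on these words for any quandle cochain $q$. This proves the first claim, the summand $P(hs)$ being degenerate. Since $\Delta J\subseteq J\ot B+B\ot J$, we may apply this to $h=f\prec g$. Thus $f\bullet g=(f\prec g)s$. The formula follows from $\lDelta(e_x^2b)=(e_x^2\ot x^2+e_x\ot xe_x)\Delta b$.
\end{proof}

Up to signs and a shift, $\bullet$ is the restriction of Clauwens's cup product with coefficients in the $X$-set $X$. When $|f|=1$, the formula reads
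\begin{equation}\label{E:bullet1}
(f\bullet g)(e_xb)=f(x)\,g(e_xb).
\end{equation}
In particular, $\theta$ is the unit of $(\HQ^1,\bullet)$.

\section{Quandle cohomology generates rack cohomology}\label{S:gen}

For cochains or classes $q_1,\dots,q_r$ of positive degree, put
\[[q_1|\cdots|q_r]=P\big(q_1[q_2|\cdots|q_r]\big)=(Pq_1)\prec[q_2|\cdots|q_r],\]
the empty bracket being $1$. In any Zinbiel algebra, such nested products multiply by the shuffle rule \cite{Lo}, here with $q_i$ counted in degree $|q_i|+1$.

Let $W$ be the complex $(\CQ)^+$ with degrees raised by one and differential negated, and put $T(W)=\bigoplus_{r\geqslant0}W^{\ot r}$. Additively, the next statement is the iterated K\"unneth-type formula of \cite{PP}. We need an isomorphism adapted to the products. Nested expressions of this kind appear in \cite{Cl} for dihedral quandles.

\begin{prop}\label{P:Phi}
There is an isomorphism of complexes and of left $\CQ$-comodules
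\[\Phi\colon C\to\CQ\ot T(W)\]
whose transpose sends $q_0\ot q_1\ot\cdots\ot q_r$ to $q_0[q_1|\cdots|q_r]$. It maps $\CN$ onto $\CQ\ot W^{\ot0}$.
\end{prop}

\begin{proof}
Let $\pi\colon C\to\CQ$ and $\pi^+\colon C\to W$ be the projections, and let $\tau_0$ be the counit of $C$. Put, without Koszul signs,
\[\tau_r=(\pi^+\ot\tau_{r-1})\Delta p,\qquad \Phi_r=(\pi\ot\tau_r)\Delta,\qquad \Phi=\textstyle\sum_r\Phi_r .\]
These are chain maps, since the sign in $pd=-dp$ cancels the sign coming from the shift. The transpose is as stated, and $\Phi$ is a comodule map by coassociativity. For $r\geqslant1$ the map $\tau_r$ kills $\CN$, hence so does $\Phi_r$. As $\Phi_0=\pi$, the last claim follows.

It remains to prove bijectivity. Denote by $J^r$ also the image in $C$ of the $r$-th power of $J$. Then $p(J^r)\subseteq J^{r-1}$, and \eqref{E:square} gives $(\pi\ot\Id)\Delta(J^r)\subseteq\CQ\ot J^r$. By induction, $\tau_r$ and $\Phi_r$ vanish on $J^{r+1}$.

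Every word has a unique factorization
\[w=w_0\,s(w_1)\cdots s(w_r),\]
where all the $w_i$ are reduced and $w_1,\dots,w_r$ are non-empty: the last factor starts at the last repetition in $w$. Since $w\in J^r$, we have $\Phi_{r'}(w)=0$ for $r'<r$.

Now expand $\Phi_r(w)$. Modulo $J\ot B$, each $\Delta(s(w_i))$ lies in $B\ot J$. So if a letter of $w_0$ goes to the right tensor factor, then $p$ sends this factor into $J^r$, and $\tau_r$ kills it. In the remaining terms the left factor has length at least $|w_0|$, with equality only for $w_0\ot s(w_1)\cdots s(w_r)$. Moreover,
\[\tau_r\big(s(w_1)\cdots s(w_r)\big)=\Phi_{r-1}\big(w_1s(w_2)\cdots s(w_r)\big).\]
By induction on $r$, we conclude that $\Phi(w)$ equals $w_0\ot\cdots\ot w_r$ plus tensors whose type $(r,|w_0|,|w_1|,\dots)$ is lexicographically larger. There are finitely many types in each degree, so $\Phi$ is bijective.
\end{proof}

\begin{cor}\label{C:low}
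One has $\HD^2=P(\HR^1)$. If $X$ is connected, then
\[\{\xi\in\HD^3:\ \gamma\prec\xi=0\}=k\,\theta\gamma .\]
\end{cor}

\begin{proof}
The complex $W$ starts in degree $2$, so in degrees $\leqslant3$ only $\CQ\ot W$ contributes to $\HD$. This gives the first claim and, for connected $X$, the decomposition $\HD^3=k\,\theta\gamma\oplus P(\HQ^2)$. Now $\gamma\prec\xi=P(\theta\xi)$ and $\theta^2=0$. If $0\neq q\in\HQ^2$, then $\theta\,Pq$ corresponds to $\theta\ot q$. This class is non-zero, as one sees by restricting it to the subcomplex $e_x\ot W$.
\end{proof}

\begin{thm}\label{T:presentation}
Suppose that every $H^{\mathrm Q}_n(X,k)$ is a finitely generated projective $k$-module. This holds, for instance, if $X$ is finite and $k$ is a field.
\begin{enumerate}
\item The Zinbiel algebra $\HR^+$ is generated by the $k$-module $\HQ^+$, with defining relations~\eqref{E:relation}. In particular, it is determined by $(\HQ^+,\pq,\bullet)$.
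\item Its ideal $\HD$ is generated by $P(\HQ^+)$.
\item As associative algebras, $\HR\cong\HQ\ot\Sh$ and $\HD\cong\HQ\ot\Sh^+$, where $\Sh$ is the shuffle algebra on $\HQ^+$ with degrees raised by one.
\end{enumerate}
\end{thm}

\begin{proof}
The complex $\CQ\ot k$ is homotopy equivalent to its homology. By Proposition~\ref{P:Phi}, the map
\begin{equation}\label{E:basis}
\bigoplus_{r\geqslant0}\HQ\ot(\HQ^+)^{\ot r}\to\HR,\qquad q_0\ot\cdots\ot q_r\mapsto q_0[q_1|\cdots|q_r],
\end{equation}
is bijective, and the summands with $r\geqslant1$ give $\HD$. This proves (2) and (3).

Let $U$ be the Zinbiel algebra defined by the presentation in (1). It maps to $\HR^+$, and \eqref{E:basis} factors through $k\oplus U$. So it suffices to show that the elements $q_0[q_1|\cdots|q_r]$ span $k\oplus U$.

In $k\oplus U$, let $Q$ be the image of $\HQ$ and let $T$ be the span of the brackets. Then $T$ is a subalgebra, by the shuffle rule. So is $Q$. Indeed, $f\bullet g+(-1)^{|f||g|}g\bullet f=0$ for $f,g\in\HQ^+$, because $fg\in\HQ$ holds in $\HR$ and $P$ is injective. Hence the terms with $\bullet$ cancel when $fg$ is computed in $U$.

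Put $L=Q^++P(Q^+)$. The relations give $L\prec Q\subseteq L$. We have $T^+=P(Q^+)\prec T$, and for $q\in Q^+$ and $t=Pq_1\prec t'$,
\[qt=q\prec t\pm P(q_1q)\prec t'.\]
Therefore $(QT)^+=L\prec T$. Finally, $(L\prec T)\prec(QT)=(L\prec Q)\prec T\subseteq L\prec T$. So $(QT)^+$ is a Zinbiel subalgebra containing the generators, and equals $U$.
\end{proof}

\section{Multipliers of the degenerate cohomology}\label{S:mult}

We now return to arbitrary $X$ and $k$. In commutative algebra, an ideal of depth at least two has the ambient ring as its endomorphism ring. We will see how far this principle holds for $\HD\subset\HR$.

For $o\in X$, put $(\partial_of)(b)=f(be_o^2)$. By \eqref{E:square}, and since $o$ acts trivially on cohomology, $\partial_o$ is a derivation of $\HR$ of degree $-2$. Clearly $\partial_o\gamma_n=\gamma_{n-1}$. Let $\partial_o^+$ be the operator on $\HR^+$ which equals $\partial_o$ in degrees $\geqslant3$ and vanishes in degrees $1$ and $2$. For $b$ of positive degree we have $\lDelta(be_o^2)=\lDelta(b)\Delta(e_o^2)$, whence
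\begin{equation}\label{E:der}
\partial_o^+(m\prec f)=(\partial_o^+m)\prec f+m\prec\partial_of .
\end{equation}
In particular $\partial_o^+P=P\partial_o$. So each of the three right $\HR$-modules
\[\HR,\qquad(\HR^+,\prec),\qquad(\HR^+/P(\HR),\prec)\]
carries a locally nilpotent operator $\partial$ satisfying the Leibniz rule over $\partial_o$. The usual Taylor expansion applies to them.

\begin{lem}\label{L:Taylor}
Let $L$ be one of these modules. Let $z_n\in\HR^{2n}$ satisfy $z_0=1$ and $\partial_oz_n=z_{n-1}$. Then every element of $L$ is uniquely a finite sum $\sum a_nz_n$ with $\partial a_n=0$. No non-zero element of $L$ is annihilated by all the $z_n$ with $n\geqslant1$.
\end{lem}

\begin{proof}
Suppose $\partial^{r+1}m=0$. Then $\partial^r$ kills $m-(\partial^rm)z_r$, which gives existence by induction. Applying $\partial^r$ to a sum with top term $a_rz_r$ gives uniqueness. Finally, $\partial^{n+r}(mz_n)=\binom{n+r}{r}\partial^rm$. The integers $\binom{n+r}{r}$, $n\geqslant1$, have no common divisor, since their $r$-th difference is $1$. So if all $mz_n$ vanish, then $\partial^rm=0$, and we conclude by descending induction on $r$.
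\end{proof}

A \emph{multiplier} is a homogeneous $k$-linear map $\mu\colon\HD\to\HD$ with $\mu(uv)=\mu(u)v$. Multipliers form a graded algebra $\E$, which depends only on the associative algebra $\HD$. By Lemma~\ref{L:Taylor}, left multiplication embeds $\HR$ in $\E$. Also, a multiplier is determined by its values on the $\gamma_n$, because
\begin{equation}\label{E:swap}
\mu(u)\gamma_n=\mu(\gamma_n)u\qquad(u\in\HD,\ n\geqslant1).
\end{equation}
Fix $o$, and let $K\subseteq\HR$ be the subalgebra $\Ker\,\partial_o$. Then $\HR=\bigoplus_iK\gamma_i$. Call $\mu$ \emph{polar} if $\mu(\gamma_n)\in\bigoplus_{i<n}K\gamma_i$ for all $n\geqslant1$.

\begin{lem}\label{L:polar}
Every multiplier is uniquely the sum of an element of $\HR$ and a polar multiplier. If $\mu$ is polar, then:
\begin{enumerate}
\item each $\mu(\gamma_n)$ is divisible in $\HR$ by every positive integer;
\item $r\mu=0$ for an integer $r>0$ implies $\mu=0$;
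\item each $\mu(\gamma_n)$ annihilates $K\cap\HD$.
\end{enumerate}
\end{lem}

\begin{proof}
For any multiplier $\mu$, write $\mu(\gamma_n)=\sum_{j\geqslant-n}a_{n,j}\gamma_{n+j}$ with $a_{n,j}\in K$. Fix $j$ and put $a_n=a_{n,j}$. Taking $u=\gamma_m$ in \eqref{E:swap} gives
\begin{equation}\label{E:binom}
\tbinom{m+n+j}{m}a_n=\tbinom{m+n+j}{n}a_m\qquad\text{for }m,n\geqslant\max(1,-j).
\end{equation}
Let $\ell$ be a prime. If $m$ is a power of $\ell$, large compared with $n$ and $|j|$, then the left binomial coefficient is prime to $\ell$.

Suppose $j\geqslant0$. The integers $c_n=\binom{n+j}{j}$ also satisfy \eqref{E:binom}, and $c_m$ is prime to $\ell$ for $m$ as above. So $a_n=c_na_m/c_m$ in the localization of $K$ at $\ell$. Choose integers $\lambda_n$, almost all zero, with $\sum_{n\geqslant1}\lambda_nc_n=1$, and put $f_j=\sum\lambda_na_n$. In the localization, $f_j=a_m/c_m$ for all large powers $m$ of $\ell$. Hence $a_n=c_nf_j$ after localization at any prime, and so in $K$. For degree reasons almost all $f_j$ vanish, and $\mu-\sum_jf_j\gamma_j$ is polar. The decomposition is unique: for $f\in\HR$ we have $f\gamma_n\in\bigoplus_{i\geqslant n}K\gamma_i$, so a polar $f$ kills all the $\gamma_n$.

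Suppose $j<0$. The right binomial coefficient in \eqref{E:binom} is $(m+j+1)\cdots(m+j+n)/n!$, and $m$ is one of the factors of the numerator. So $a_n$ is divisible by arbitrarily high powers of every prime, within the group generated by all the $a_m$. This proves (1). If $r\mu=0$, then this group is killed by $r$, while $a_n$ is divisible by $r$ in it. This proves (2).

For $u\in K\cap\HD$, the two sides of \eqref{E:swap} lie in $\bigoplus_{i\geqslant n}K\gamma_i$ and $\bigoplus_{i<n}K\gamma_i$ respectively. So both vanish, which is (3).
\end{proof}

\begin{prop}\label{P:mult}
One has $\E=\HR$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is not connected;
\item[(b)] no non-zero element of $\HR$ is divisible by every positive integer, as when $k$ has positive characteristic, or $k=\ZZ$ and $X$ is finite;
\item[(c)] $k$ is a field.
\end{enumerate}
\end{prop}

\begin{proof}
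(a) Take $o'$ outside the orbit of $o$, and let $\chi\in\HR^1$ be the indicator function of the orbit of $o'$. Put $z_0=1$ and $z_n=(P\chi)\prec z_{n-1}$. Then $\partial_oz_1=0$ and $\partial_{o'}z_1=1$. By \eqref{E:der}, for all $n\geqslant1$ we get $z_n\in K\cap\HD$ and $\partial_{o'}z_n=z_{n-1}$. Lemma~\ref{L:polar}(3), and Lemma~\ref{L:Taylor} applied to $o'$, show that polar multipliers vanish.

(b) This is Lemma~\ref{L:polar}(1).

(c) By (b), we may assume that $k$ has characteristic $0$. Then $\gamma$ is not a zero divisor, by Lemma~\ref{L:Taylor} and \eqref{E:gamma}. In view of \eqref{E:swap}, it suffices to show that $\mu(\gamma)\in\gamma\HR$ for every multiplier $\mu$.

Choose a homogeneous basis of $H^{\mathrm Q}_{>0}(X,k)$ whose dual family $(q_i)$ contains $\theta$. By Proposition~\ref{P:Phi}, every class in $\HR$ is uniquely a possibly infinite combination of the classes $q[q_{i_1}|\cdots|q_{i_r}]$, where $q$ is $1$ or one of the $q_i$. Multiplication by a fixed class is the transpose of a map on homology, so it commutes with such combinations. If $\theta$ is the only $q_i$, then $\HD=\gamma\HR$ and we are done.

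Otherwise take $q_1\neq\theta$. Put $z=[q_1]$ if this class has even degree, and $z=[q_1|q_1]$ if not. Let $\delta$ delete the string $z$ from the end of a bracket, and kill the brackets that do not end with it. Deleting a given last letter is a graded derivation of the shuffle product, and the square of an odd derivation is a derivation. Hence $\delta$ commutes with multiplication by $\gamma=[\theta]$, and $\delta(zf)=f+z\,\delta f$. So $\delta$ acts on $\HR/\gamma\HR$, where $\delta^{r+1}f=0$ implies $\delta^{r+1}(zf)=(r+1)\delta^rf$. It follows that $z$ acts injectively on this quotient. Since $\mu(\gamma)z=\mu(z)\gamma$, we get $\mu(\gamma)\in\gamma\HR$.
\end{proof}

\section{Degenerate cohomology determines rack cohomology}\label{S:rec}

Polar multipliers can be non-zero, as Theorem~\ref{T:sharp} will show. The Zinbiel product makes it possible to tell them from actual classes.

\begin{thm}\label{T:reconstruct}
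Let $X$ and $X'$ be spindles, let $k$ be a commutative ring, and let $\phi\colon\HD(X,k)\to\HD(X',k)$ be a graded linear bijection.
\begin{enumerate}
\item If $\phi$ preserves $\prec$, then it extends uniquely to an isomorphism of Zinbiel algebras $\HR^+(X,k)\to\HR^+(X',k)$. Hence $\HQ^+(X,k)\cong\HQ^+(X',k)$ as Zinbiel algebras.
\item If $\phi$ preserves the cup product, and each of $X$ and $X'$ satisfies one of the conditions of Proposition~\ref{P:mult}, then $\phi$ extends uniquely to an isomorphism of algebras $\HR(X,k)\to\HR(X',k)$. Hence $\HQ(X,k)\cong\HQ(X',k)$ as algebras.
\end{enumerate}
\end{thm}

\begin{proof}
Use $\phi$ to identify the two degenerate cohomologies, and call the result $D$. Primes refer to $X'$. Both $\HR$ and $\HR'$ are then subalgebras of $\E$. An extension of $\phi$ preserving the cup product exists exactly when they coincide, and it is then unique. So (2) follows from Proposition~\ref{P:mult}.

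From now on, $\prec$ and $\prec'$ agree on $D$. By Corollary~\ref{C:low}, $D^2$ is a cyclic module exactly when $X$ is connected, and exactly when $X'$ is. If neither is connected, then $\HR=\E=\HR'$. In Steps 1 and 2 we prove $\HR=\HR'$ when both are connected.

\smallskip\noindent\emph{Step 1: $\theta'=c\theta$ in $\E$, for a unit $c\in k$.}
Since $D^2=k\gamma=k\gamma'$, we have $\gamma'=\alpha\gamma$ for a unit $\alpha$. By \eqref{E:gamma}, $\gamma_n'=\alpha^n\gamma_n$. Corollary~\ref{C:low} gives $\theta'\gamma=c\theta\gamma$ for a unit $c$. Write $\theta'=f+\mu$, with $f\in\HR^1=k\theta$ and $\mu$ polar. Then $\mu(\gamma)=(c\theta-f)\gamma$ lies in $K\cap K\gamma=0$. So $f=c\theta$ and $\mu(\gamma)=0$.

Put $r_n=\mu(\gamma_n)$. Then $n!\,r_n=\mu(\gamma^n)=0$. As the $r_n$ are also divisible by all integers, $r_m\prec r_n=0$ for all $m,n\geqslant1$. Next, $\gamma\prec\theta\gamma_n=0$ and $\gamma'\prec\theta'\gamma_n=0$. Hence $P(\theta r_n)=\gamma\prec r_n=0$, that is, $\theta r_n=0$. The classes $r_m$ and $\theta\gamma_n$ have odd degree and zero cup product, so \eqref{E:Zinb} and \eqref{E:swap} give
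\[r_m\prec\theta\gamma_n=\theta\gamma_n\prec r_m=P(\gamma_nr_m)=P(\gamma_mr_n).\]
We now compute $\theta'\gamma_m\prec\theta'\gamma_n$ in two ways. In $\HR'$ it equals
\[P'(\theta'\gamma_m\gamma_n)=\gamma'\prec(\gamma_m\gamma_n)=\alpha P(\theta\gamma_m\gamma_n).\]
In $\HR$ it equals
\[(c\theta\gamma_m+r_m)\prec(c\theta\gamma_n+r_n)=c^2P(\theta\gamma_m\gamma_n)+2c\,P(\gamma_mr_n).\]
Thus $(\alpha-c^2)\theta\gamma_n-2cr_n$ is annihilated by all the $\gamma_m$, and so vanishes. This means that $(\alpha-c^2)\theta=2c\mu$ in $\E$. By Lemma~\ref{L:polar}, first $2\mu=0$ and then $\mu=0$.

\smallskip\noindent\emph{Step 2: $\HR=\HR'$.}
For $u\in D$ and $n\geqslant1$,
\[(P'u)\prec\gamma_n=\theta'\gamma_n\prec u=c\,\theta\gamma_n\prec u=c\,(Pu)\prec\gamma_n .\]
By Lemma~\ref{L:Taylor}, $P'=cP$ on $D$. The same lemma, for the module $\HR^+/P(\HR)$, shows that
\[P(\HR^+)=\{m\in D:\ m\prec\gamma_n\in P(D)\text{ for all }n\geqslant1\}.\]
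The right side does not change when $X$ is replaced by $X'$. So for every $f\in\HR^+$ there is $f'\in\HR'$ with $P'f'=cPf$. For $u\in D$ we then have
\[P'(f'u)=(P'f')\prec u=c\,P(fu)=P'(fu),\]
so $f'=f$ in $\E$. Hence $\HR\subseteq\HR'$, and equality holds by symmetry.

\smallskip\noindent\emph{Step 3: $\prec$ and $\prec'$ agree on $\HR^+$.}
Here $X$ is again arbitrary. Take $u\in D$ and $f,g\in\HR^+$. Both $u\prec f$ and $u\prec'f$ lie in $D$, and
\[(u\prec f)\prec\gamma_n=u\prec(f\gamma_n)=(u\prec'f)\prec\gamma_n .\]
So $u\prec f=u\prec'f$ by Lemma~\ref{L:Taylor}, and $f\prec u=f\prec'u$ by \eqref{E:Zinb}. It follows that
\[(f\prec g)\prec\gamma_n=f\prec(g\gamma_n)=f\prec'(g\gamma_n)=(f\prec'g)\prec\gamma_n ,\]
whence $f\prec g=f\prec'g$.
\end{proof}

\section{Quandles with the cohomology of a group}\label{S:groups}

To build counterexamples, we need quandles whose cohomology is small and whose products can be computed.

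\begin{defn}
A \emph{tight system} is a group $G$ with a finite family of subgroups $S_i=\langle z_i\rangle\times K_i$, where each $z_i$ has infinite order, such that:
\begin{enumerate}
\item[(T1)] the conjugates of the $z_i$ generate $G$;
\item[(T2)] for all $n\geqslant1$, the cross products $\xi\mapsto z_i\times\xi$ induce an isomorphism $\bigoplus_iH_{n-1}(K_i,\ZZ)\to H_n(G,\ZZ)$.
\end{enumerate}
Its quandle is the coset quandle \cite{J82} $X=\coprod_iS_i\backslash G$, with $x^y=x\,\eta(y)$, where $\eta(S_ig)=g^{-1}z_ig$.
\end{defn}

By (T1), the orbits of $X$ are the sets $S_i\backslash G$. Let $\iota_i\colon H^n(S_i,k)\to H^{n-1}(S_i,k)$ be the contraction with $z_i$. It is induced by an $S_i$-linear null-homotopy of $1-z_i$ on a free resolution of $\ZZ$. The choice is irrelevant: two choices differ by a chain map of degree $1$, and such a map from a non-negative free complex to a resolution is null-homotopic. The same null-homotopy induces the cross product in (T2), up to sign.

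The proof below is a comparison argument in the style of E.C.~Zeeman \cite{Ze}. Its topological counterpart is the description of rack spaces as homotopy fibres over $BG$ \cite{No1}, which we do not use.

\begin{prop}\label{P:tight}
For the quandle of a tight system, $H^{\mathrm Q}_*(X,\ZZ)\cong H_*(G,\ZZ)$, and $\HQ(X,k)\cong H^*(G,k)$ as algebras. For $f,g$ of positive degree, $f\pq g$ and $f\bullet g$ are the unique classes of positive degree such that
\begin{equation}\label{E:tight}
\iota_i(f|_{S_i})\;g|_{S_i}=\iota_i\big((f\pq g)|_{S_i}\big)+(f\bullet g)|_{S_i}\qquad\text{for all }i.
\end{equation}
\end{prop}

\begin{proof}
Let $F$ be the d.g. ring generated by $\ZZ G$ and elements $e_x$ of degree $1$, with $e_xg=ge_{xg}$, $e_x^2=0$ and $de_x=1-\eta(x)$. Moving group elements to the left gives $F=\ZZ G\ot\CQ$. So $F$ is a complex of free left $G$-modules, with coinvariants $F_G=\CQ$. The formulas for $\Delta$ define an equivariant diagonal on it. Left multiplication by $e_x$ is a null-homotopy of $1-\eta(x)$. By (T1), $H_0(F)=\ZZ$ and $G$ acts trivially on $H_*(F)$. Let $e_i$ be the generator indexed by the trivial coset of $S_i$. It commutes with $S_i$.

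\smallskip\noindent\emph{Step 1: the maps $b\mapsto e_ib$ induce isomorphisms $\bigoplus_iH_{n-1}(F_{K_i})\to H_n(F_G)$ for $n\geqslant1$.}
Up to a shift, prefixing the letter $e_i$ identifies $\bigoplus_iF_{S_i}$ with the quotient of $C^+$ by the late degenerate words. Under this identification, multiplication by $e_i$ becomes $s$. So the kernel and the image of $e_i$ on $F_{S_i}$ coincide. Putting $E_i=F_{S_i}/e_iF_{S_i}$, we get exact sequences
\[0\to E_i[1]\xrightarrow{\,e_i\,}F_{S_i}\to E_i\to0,\]
and $\bigoplus_iE_i[1]=(\CQ)^+$. Here $[1]$ raises degrees by one. We must show that the projection $\kappa\colon F_{K_i}\to E_i$ is a quasi-isomorphism.

On $F_{K_i}$, the map $1-z_i$ is injective with cokernel $F_{S_i}$, and it is null-homotopic via $e_i$. Hence $(b,b')\mapsto b+e_ib'$ is a quasi-isomorphism $F_{K_i}\oplus F_{K_i}[1]\to F_{S_i}$. It restricts to $\kappa[1]$ on the second summand and induces $\kappa$ on the quotients. The long exact sequence of mapping cones gives $H_{n+2}(\mathrm{Cone}\,\kappa)\cong H_n(\mathrm{Cone}\,\kappa)$ for all $n\in\ZZ$. This cone is bounded below, hence acyclic.

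\smallskip\noindent\emph{Step 2: $F$ is a resolution of $\ZZ$.}
Let $\psi$ be an augmentation-preserving $G$-chain map from $F$ to a free resolution. By the uniqueness of null-homotopies explained above, for $n\geqslant1$ the square
\[\begin{array}{ccc}
\bigoplus_iH_{n-1}(F_{K_i})&\longrightarrow&H_n(F_G)\\
\downarrow&&\downarrow\\
\bigoplus_iH_{n-1}(K_i)&\longrightarrow&H_n(G)
\end{array}\]
commutes up to sign. Its rows are bijective, by Step 1 and (T2).

Let $M$ be the cone of $\psi$, a complex of free $G$-modules. Suppose $n$ is minimal with $H_n(M)\neq0$. Then $n\geqslant2$, and $G$ acts trivially on $H_n(M)\cong H_{n-1}(F)$. For every subgroup $L\subseteq G$ we thus have $H_j(M_L)=0$ for $j<n$, and $H_n(M_L)=H_n(M)$. So $H_j(F_{K_i})\to H_j(K_i)$ is bijective for $j=n-2$ and onto for $j=n-1$. By the square, $H_j(F_G)\to H_j(G)$ is bijective for $j=n-1$ and onto for $j=n$. This forces $H_n(M_G)=0$, a contradiction. The first two claims follow.

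\smallskip\noindent\emph{Step 3: the products.}
By Lemma~\ref{L:bullet} and Steps 1 and 2, the maps $h\mapsto h(e_i\,\cdot)$ give an isomorphism
\[\HQ^+\oplus P(\HQ^+)\longrightarrow\textstyle\prod_iH^*(S_i,k)\]
lowering degrees by one. It sends $f\in\HQ^+$ to $(\iota_i(f|_{S_i}))_i$, and $Pf$ to $(f|_{S_i})_i$. Since $\lDelta(e_ib)=(e_i\ot z_i)\Delta b$, it sends $f\prec g$ to $(\iota_i(f|_{S_i})\,g|_{S_i})_i$. So \eqref{E:tight} is equivalent to \eqref{E:relation}.
\end{proof}

Tight systems are easy to produce.

\begin{lem}\label{L:HNN}
Take a tight system with group $G$, and any subgroup $L\subseteq G$. Let $G'=G*_L(\langle z\rangle\times L)$, with $z$ of infinite order. Then $G'$, with the old subgroups and the new subgroup $\langle z\rangle\times L$, is a tight system.
\end{lem}

\begin{proof}
Condition (T1) is clear. The map $H_n(L)\to H_n(\langle z\rangle\times L)$ is split injective, so the Mayer--Vietoris sequence gives $H_n(G')=H_n(G)\oplus\big(z\times H_{n-1}(L)\big)$.
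\end{proof}

\section{Quandle cohomology does not determine rack cohomology}\label{S:no}

\begin{thm}\label{T:no}
\begin{enumerate}
\item There are quandles $X$ and $X'$ such that, for every non-zero commutative ring $k$, the Zinbiel algebras $\HQ^+(X,k)$ and $\HQ^+(X',k)$ are isomorphic, while the Zinbiel algebras $\HR^+(X,k)$ and $\HR^+(X',k)$ are not.
\item There are quandles $X_1$ and $X_3$ with an isomorphism $\HQ^+(X_1,\ZZ)\cong\HQ^+(X_3,\ZZ)$ preserving both $\pq$ and $\bullet$, such that the graded rings $\HR(X_1,\ZZ)$ and $\HR(X_3,\ZZ)$ are not isomorphic.
\end{enumerate}
\end{thm}

In particular, neither the product $\bullet$ nor the projectivity assumption can be dropped from Theorem~\ref{T:presentation}.

\begin{proof}[Proof of (1)]
The free group on $z_1,z_2$, with $K_1=K_2=1$, is a tight system. Take two non-commuting elements $w_1,w_2$ of its commutator subgroup. Apply Lemma~\ref{L:HNN} twice, adding generators $z_3,z_4$ with
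\[(K_3,K_4)=(\langle w_1,w_2\rangle,\,1)\ \text{ for }X,\qquad (K_3,K_4)=(\langle w_1\rangle,\langle w_2\rangle)\ \text{ for }X'.\]
All the $K_i$ are free groups. By (T2), in both cases the quandle homology is free, of ranks $1,4,2$ in degrees $0,1,2$, and zero in higher degrees.

Take $f,g\in H^1(G,k)$, and let $h\in H^1(G,k)$ be defined by $h(z_i)=f(z_i)g(z_i)$. Since $K_i\subseteq[G,G]$, we have $f(z_i)\,g|_{S_i}=h|_{S_i}$ for all $i$. By \eqref{E:tight}, $f\pq g=0$ and $f\bullet g=h$. All other products $\pq$ vanish for degree reasons. So the Zinbiel algebras $\HQ^+$ of $X$ and $X'$ have zero product, and are isomorphic.

Write $H^1=\HR^1=\HQ^1$. We have just seen that $H^1\prec H^1=P(H^1)$. By \eqref{E:basis},
\[\HR^2=\HQ^2\oplus P(H^1),\qquad \HR^3=H^1P(H^1)\oplus P(\HQ^2).\]
For $f,g\in H^1$ we have $gf=0$, so $f\,Pg=f\prec Pg+P(gf)=f\prec Pg$. Hence the first summand of $\HR^3$ is $H^1\prec(H^1\prec H^1)$. For $u\in\HQ^2$, relation \eqref{E:relation} reads $f\prec u=P(f\bullet u)$. Therefore
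\[\big\{f\in H^1:\ f\prec\HR^2\subseteq H^1\prec(H^1\prec H^1)\big\}=\{f\in H^1:\ f\bullet\HQ^2=0\}.\]
The left side is an invariant of the Zinbiel algebra $\HR^+$. By \eqref{E:bullet1}, $f$ acts on $\HQ^2=\prod_iH^1(K_i,k)$ by multiplying the $i$-th factor by $f(z_i)$. So the right side is free of rank $3$ for $X$, and free of rank $2$ for $X'$.
\end{proof}

\begin{proof}[Proof of (2)]
The group $\langle z_1,c\mid z_1cz_1^{-1}=c^2\rangle=\ZZ[\frac12]\rtimes\ZZ$ has the homology of a circle, and is normally generated by $z_1$. With $K_1=1$, it is a tight system. Apply Lemma~\ref{L:HNN} to
\[K_2=\langle z_1^2,c\rangle=\ZZ[\tfrac12]\rtimes2\ZZ,\]
obtaining a group $G'$ with a new generator $z_2$. The Wang sequence gives $H_1(K_2)=\ZZ\oplus\ZZ/3$, with $c$ generating the torsion, and $H_n(K_2)=0$ for $n\geqslant2$. For $m\in\{1,3\}$, apply the lemma again to $K_3=\langle z_2,c^m\rangle\cong\ZZ^2$. This gives a group $G_m$ with a new generator $z_3$, and a quandle $X_m$. By (T2),
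\[H_1(G_m)=\ZZ^3,\qquad H_2(G_m)=\ZZ^3\oplus\ZZ/3,\qquad H_3(G_m)=\ZZ,\]
and the higher homology vanishes.

\smallskip\noindent\emph{The quandle cohomologies agree.}
Identify $K_3$ with $\ZZ^2$ by the basis $(z_2,c^m)$. The class of $c^m$ in $H_1(G')$ is zero, and $z_2\times c^m\in H_2(G')$ is torsion. So the restriction $H^*(G',\ZZ)\to H^*(K_3,\ZZ)$ does not depend on $m$. By Mayer--Vietoris, with any coefficients,
\begin{equation}\label{E:fibre}
H^*(G_m)=H^*(G')\times_{H^*(K_3)}H^*(S_3).
\end{equation}
We obtain an isomorphism $H^*(G_1,\ZZ)\cong H^*(G_3,\ZZ)$ compatible with the restrictions to $S_1,S_2,S_3$. By \eqref{E:tight}, it preserves $\pq$ and $\bullet$.

\smallskip\noindent\emph{A difference modulo $3$.}
We claim that some non-zero $f\in H^1(G_m,\FF_3)$ annihilates $H^2(G_m,\FF_3)$ if $m=3$, but not if $m=1$.

For $m=3$, let $f$ vanish on $G'$, with $f(z_3)=1$. Every $g\in H^2(G_3,\FF_3)$ vanishes on $z_2\times c^3=3(z_2\times c)$, hence on $K_3$. So $fg$ vanishes on $G'$ and on $S_3$, and is zero by \eqref{E:fibre}.

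Now let $m=1$ and $f\neq0$. By (T2), the classes $z_2\times z_1^2$, $z_2\times c$, $z_3\times z_2$, $z_3\times c$ form a basis of $H_2(G_1,\FF_3)$. So the restriction of $H^2(G_1,\FF_3)$ to $S_3=\langle z_3,z_2,c\rangle\cong\ZZ^3$ is onto. If $f|_{S_3}\neq0$, then Poincar\'e duality provides $g$ with $fg\neq0$. Otherwise $f(z_2)=0$ and $f(z_1)\neq0$. Choose $g$ non-zero on $z_2\times c$, and let $g'\in H^1(K_2,\FF_3)$ be the restriction of $\iota_2(g|_{S_2})$. Then $g'(c)\neq0$, and $\iota_2((fg)|_{S_2})$ restricts to $\pm f|_{K_2}\,g'$ on $K_2$. This product is non-zero by the Wang sequence, because $z_1^2$ acts trivially on $H^1(\ZZ[\frac12],\FF_3)$. The claim is proved.

\smallskip\noindent\emph{Integral rack cohomology sees the difference.}
The homology of $W$ is $\ZZ^3$, $\ZZ^3\oplus\ZZ/3$, $\ZZ$ in degrees $2,3,4$. So $T(W)$ is homotopy equivalent to a direct sum of shifted copies of $\ZZ$ and of $(\ZZ\xrightarrow{3}\ZZ)$. Among the latter, one has its homology in degree $3$, six in degree $5$, and all others in higher degrees. By Proposition~\ref{P:Phi}, the $\HQ(X_m,\ZZ)$-module $\HR(X_m,\ZZ)$ is a sum of shifted copies of $H^*(G_m,\ZZ)$ and $H^*(G_m,\FF_3)$. A complex with homology $\ZZ/3$ in degree $j$ contributes $H^{n-j-1}(G_m,\FF_3)$ to $\HR^n$. In particular,
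\[\Tors\HR^6(X_m,\ZZ)=H^2(G_m,\FF_3)\oplus H^0(G_m,\FF_3)^{6}\oplus\big(\text{copies of }\Tors H^3(G_m,\ZZ)\big).\]
Take $f\in\HR^1(X_m,\ZZ)$ not divisible by $3$. It kills the last summand, since $H^4(G_m,\ZZ)=0$, and it is injective on the middle one. So
\[\big|f\cdot\Tors\HR^6(X_m,\ZZ)\big|=3^6\,\big|f\cdot H^2(G_m,\FF_3)\big|.\]
The minimum of the left side over all such $f$ is an invariant of the graded ring. By the claim, it equals $3^6$ for $m=3$, and is larger for $m=1$.
\end{proof}

\section{Cup product vs. Zinbiel product}\label{S:sharp}

We finish by showing that the hypotheses in Theorem~\ref{T:reconstruct}(2) cannot simply be removed. Over $\ZZ$, the Zinbiel product on $\HD$ carries strictly more information than the cup product.

We use the fact that every group embeds in a simple acyclic group. Indeed, it embeds in a non-trivial algebraically closed group \cite{Sc}, and such groups are simple \cite{Ne} and acyclic \cite{BDH}.

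\begin{lem}\label{L:connected}
Every group $K_1$ occurs in a tight system with a single subgroup $S_1=\langle z\rangle\times K_1$, for which all cup products of classes of positive degree in $H^*(G,k)$ vanish.
\end{lem}

\begin{proof}
Take acyclic groups $A_1\supseteq K_1$ and $A_2\neq1$, and put $G_0=(A_1*_{K_1}S_1)*A_2$. By Mayer--Vietoris, $G_0$ satisfies (T2). Since $z\notin A_1$, the subgroups $A_1$, $A_2$ and $zA_2z^{-1}$ generate their free product $A$, which is acyclic. Embed $A$ in a simple acyclic group $A_3$, and put $G=G_0*_AA_3$. Then $G_0\to G$ is a homology isomorphism, so (T2) persists. Killing $z$ identifies $A_2$ with $zA_2z^{-1}$. It therefore kills the simple group $A_3$, and with it all of $G$. This is (T1).

Finally, restriction embeds $H^+(G,k)$ in $H^*(S_1,k)$. As $K_1\subseteq A_1$, the image lies in the kernel of the restriction to $K_1$, which is an ideal of square zero.
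\end{proof}

\begin{thm}\label{T:sharp}
There are connected quandles $Y_2$ and $Y_3$ such that the graded rings $\HD(Y_2,\ZZ)$ and $\HD(Y_3,\ZZ)$ are isomorphic, while $\HQ^5(Y_2,\ZZ)=0$ and $\HQ^5(Y_3,\ZZ)\neq0$.
\end{thm}

\begin{proof}
For $j=2,3$, let $Y_j$ be the quandle obtained from Lemma~\ref{L:connected} with $K_1=\QQ^j$. Then $H_1^{\mathrm Q}=\ZZ$, and $H^{\mathrm Q}_n=\Lambda^{n-1}\QQ^j$ for $n\geqslant2$. So $\HQ^5(Y_j,\ZZ)=\Ext(\Lambda^3\QQ^j,\ZZ)$, which gives the last assertion.

The maps $\{o\}\to Y_j\to\{o\}$ yield decompositions
\[\HD(Y_j,\ZZ)=\HD(\{o\},\ZZ)\oplus E,\qquad \HD(Y_j,\QQ)=\HD(\{o\},\QQ)\oplus E_\QQ,\]
where $E$ and $E_\QQ$ are the kernels of the restrictions. By Proposition~\ref{P:Phi}, the relative homology $H^{\mathrm R}_n(Y_j,\{o\};\ZZ)$ is a finite-dimensional $\QQ$-vector space for each $n$. The universal coefficient theorem gives
\begin{equation}\label{E:UCT}
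E^{n+1}\cong E_\QQ^n\ot_\QQ\Ext(\QQ,\ZZ),
\end{equation}
where $\Ext(\QQ,\ZZ)$ is a $\QQ$-vector space of infinite dimension. By naturality, \eqref{E:UCT} respects, up to sign, the action of $R=\Lambda[\theta]\ot\QQ[\gamma]$.

Moreover, $E\cdot E=0$. Indeed, a class $g\in E$ is divisible by all integers, so it vanishes on every finite subcomplex of the rack space. The cap product with $g$ is thus zero on homology. Hence multiplication by $g$ kills the subgroup $\Ext(H^{\mathrm R}_*,\ZZ)$ of $\HR$, which contains $E$. It now suffices to show that the graded $R$-module $E$ does not depend on $j$.

Rationally, $\HQ=\Lambda[\theta]\oplus V$, where $V=\HQ^{\geqslant2}$, $\theta V=0$, and $V^2,V^3\neq0$. Theorem~\ref{T:presentation}(3) gives
\[E_\QQ=\big(\Lambda[\theta]\ot\Sh'\big)\oplus\big(V\ot\Sh^+\big).\]
Here $\Sh'$ is spanned by the brackets having an entry in $V$, and $\Sh^+=\gamma\QQ[\gamma]\oplus\Sh'$. The graded $\QQ[\gamma]$-module $\Sh'$ is torsion-free, hence free. Its number of generators in degree $n$ is $\dim\Sh'_n-\dim\Sh'_{n-2}$, the number of basic brackets of degree $n$ not starting with $\theta$. This is positive exactly when $n\geqslant3$: take an entry from $V^2$ or $V^3$, followed by copies of $\theta$. Consequently, the free $\QQ[\gamma]$-module $V\ot\Sh^+$ has generators exactly in the degrees $n\geqslant4$.

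So $E_\QQ$ is a sum of copies of $R$, generated in all degrees $\geqslant3$, and of copies of $R/\theta R$, generated in all degrees $\geqslant4$. All these multiplicities are finite and non-zero. After tensoring with $\Ext(\QQ,\ZZ)$ they all become the same infinite cardinal, for either value of $j$.
\end{proof}

Theorem~\ref{T:reconstruct} shows that infinite quandles are unavoidable in Theorem~\ref{T:sharp}. For Theorem~\ref{T:no} we have no such statement. Finite quandles give no counterexample over a field of characteristic $0$, since their rack cohomology is then that of the trivial quandle on their set of orbits \cite{EG}. The remaining case is open.

\begin{question}\label{Q:finite}
For finite quandles, with coefficients in $\FF_\ell$ or $\ZZ$, does the Zinbiel algebra $\HQ^+$ determine the Zinbiel algebra $\HR^+$?
\end{question}

\end{document}
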